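# Pairwise fitting, third-order residuals and the identifiability of the three-parameter logistic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that the three-parameter logistic model with normally distributed ability is identifiable at every parameter value when the test has at least five items. No guessing parameter needs to be fixed and no parameter value is excluded. The margins of order at most three suffice, and the Fisher information is nonsingular everywhere. The same holds for the three-parameter normal ogive model. The proof fits three items exactly to their first- and second-order margins and shows that the remaining third-order residual is strictly monotone in each guessing parameter. Three items are too few, and pairwise margins do not identify the model for any number of items. Consistency of marginal and composite likelihood estimators over the whole parameter space follows, under simple random or complex sampling.

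## 1. Introduction

Item response models, which are factor models for categorical variables, are the standard tool for scoring educational tests. For multiple-choice items the usual choice is the three-parameter logistic (3PL) model of Birnbaum (1968), in which each item has a discrimination, a difficulty and a guessing parameter. It is usually estimated by marginal maximum likelihood with a standard normal ability (Bock & Aitkin, 1981). This presupposes that different item parameters give different response distributions.

That supposition has been questioned repeatedly (see San Martín, 2016, and Noventa et al., 2024, for reviews). Maris and Bechger (2009) showed that, when the discriminations are equal, a nonlinear change of the ability scale can be absorbed by the difficulties and guessing parameters. San Martín et al. (2015) and Wu (2016) studied the version in which abilities are fixed parameters, and Douglas (2001) obtained identifiability as the test length tends to infinity.

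For the marginal model with finitely many items, the closest work is San Martín et al. (2013). They identified the model with equal discriminations when one guessing parameter is fixed at zero, and the two-parameter model, which has no guessing, from three items. For multidimensional models without guessing, Fang et al. (2021) gave identifiability conditions in the probit case, and Suzuki (2026) described the kernel of the Fisher information in the logistic case. None of these results allows free discriminations together with free guessing parameters, and to our knowledge the identifiability of that model has remained open. A generic statement in the sense of Allman et al. (2009) would not close the question. Equal discriminations, parallel items and zero guessing all lie in sets of measure zero, and the first of these is where the known difficulty arises.

Our focus on low-order margins comes from limited-information inference. Pairwise likelihood estimates a factor model from its bivariate margins (Katsikatsou et al., 2012). Jamil et al. (2023) wrote the pairwise score as a linear function of the low-order residuals. Following Maydeu-Olivares and Joe (2005), they removed the effect of the fitted parameters by projecting the residuals on the orthogonal complement of the Jacobian. They used this construction to test fit, and a similar orthogonal complement appears in our proof of identifiability.

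In this paper, we first hold the guessing parameters of three items fixed and fit the other six parameters to the first- and second-order margins. One residual remains. We show that it is strictly monotone in each guessing parameter, in the same direction for all three. Among any five items there are three whose guessing parameters differ in the same direction between two competing parameter values. It follows that five items identify the model at every parameter value. We do not settle the case of four items, except when one guessing parameter is known.

Section 2 sets out the model, and Section 3 studies the pairwise equations. Section 4 analyses the third-order residual and proves the identifiability theorem. Section 5 gives the consequences for estimation and testing, and Section 6 discusses extensions and limitations. One inequality for the logistic function is proved in the Appendix.

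## 2. Factor models for binary data with guessing

Let $y_1,\dots,y_p$ be binary responses that are independent given an ability $\eta\sim \mathrm N(0,1)$, with

$$
\Pr(y_i=1\mid\eta)=c_i+(1-c_i)F\big(a_i(\eta-b_i)\big). \tag{1}
$$

The 3PL model has $F(x)=\sigma(x)=1/(1+e^{-x})$. The three-parameter normal ogive model has $F=\Phi$, the standard normal distribution function, whose density we denote by $\phi$. All results below hold for both links. The parameter vector $\boldsymbol\theta=(a_i,b_i,c_i)_{i=1}^p$ ranges over

$$
\Theta=\big\{(0,\infty)\times\mathbb R\times[0,1)\big\}^p .
$$

It is convenient to work with wrong answers, $x_i=1-y_i$, and with $t=-\eta$. Then

$$
\Pr(x_i=1\mid t)=g_i(t)=u_if_i(t),\qquad f_i(t)=F(a_it+\beta_i),
$$

where $u_i=1-c_i$ and $\beta_i=a_ib_i$. We call $a_i$ the slope and $u_i$ the asymptote. Throughout, $\mathrm E$ denotes expectation over $t\sim\mathrm N(0,1)$, a prime denotes differentiation in $t$, and integrals without limits are over $\mathbb R$.

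The first-, second- and third-order margins are

$$
\pi_i=\mathrm E(g_i),\qquad \pi_{ij}=\mathrm E(g_ig_j),\qquad \pi_{ijk}=\mathrm E(g_ig_jg_k)
$$

for distinct indices. Collect them in the vector $\boldsymbol\pi_{\le3}(\boldsymbol\theta)$, of length $S=p+\binom p2+\binom p3$, and let $\boldsymbol\Delta(\boldsymbol\theta)$ be its $S\times3p$ Jacobian. For $p\ge3$, knowing $\boldsymbol\pi_{\le3}$ is equivalent to knowing all three-way tables of the responses. These formulas are smooth for all $u_i>0$, so derivatives at $c_i=0$ are well defined.

## 3. Pairwise fitting

### 3.1 Definitions

Consider one item and drop its index. Given $0<\pi<u$ and $0<a<\infty$, there is a unique $\beta$ with $\mathrm E(g)=\pi$. It is a smooth function of $(\pi,u,a)$ by the implicit function theorem. We therefore use $(\pi,u,a)$ as coordinates, and call such an item *ordinary*.

We add two limiting cases. For $a=0$ put $g\equiv\pi$. For $a=\infty$ put

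$$
g(t)=u\,[t>\tau],\qquad \tau=\Phi^{-1}(1-\pi/u),
$$

where $[\cdot]$ is the indicator, and call this a *step* item. As $a\to0$, $\beta$ tends to $F^{-1}(\pi/u)$. As $a\to\infty$, $-\beta/a$ tends to $\tau$. In both cases any other limit point would violate $\mathrm E(g)=\pi$. Hence $g$ is continuous in $L^1(\phi)$ as a function of $(\pi,u,a)$, for $a\in[0,\infty]$, and all margins are continuous in these coordinates.

If $\mathrm E(v)=0$, write $v^*(t)=\int_t^\infty v\phi$. For $\psi$ of bounded variation, Fubini's theorem gives

$$
\mathrm E(v\psi)=\int v^*\,\mathrm d\psi . \tag{2}
$$

If $v$ changes sign once, from negative to positive, then $v^*>0$ everywhere.

For an ordinary item, differentiation with $\pi$ fixed gives

$$
\frac{\partial g}{\partial a}=\frac ua\,(t-\mu)f',\qquad \frac{\partial g}{\partial u}=f-\gamma f',
$$

where $\mu=\mathrm E(tf')/\mathrm E(f')$ and $\gamma=\mathrm E(f)/\mathrm E(f')$. Both derivatives have mean zero. Define

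$$
K=\{(t-\mu)f'\}^*,\qquad L=(f-\gamma f')^* .
$$

By (2),

$$
\frac{\partial}{\partial a}\mathrm E(g\psi)=\frac ua\int K\,\mathrm d\psi,\qquad
\frac{\partial}{\partial u}\mathrm E(g\psi)=\int L\,\mathrm d\psi . \tag{3}
$$

The first lemma contains everything we need about the link. Part (b) is a sign-change argument in the manner of Karlin and Novikoff (1963).

**Lemma 1.** *For an ordinary item:*

*(a) $f/f'$ is strictly increasing and strictly convex, and $(1-f)/f'$ is strictly decreasing;*

*(b) $K$ and $L$ are positive, and $L/K$ is strictly increasing;*

*(c) $K/(f\phi)$ is nonincreasing.*

*Proof.* (a) We have $\sigma(x)/\sigma'(x)=1+e^x$ and $\Phi(x)/\phi(x)=\int_0^\infty e^{xs-s^2/2}\,\mathrm ds$. Both functions are strictly increasing and strictly convex. The last claim follows from $1-F(x)=F(-x)$.

(b) Each of $(t-\mu)f'$ and $f-\gamma f'$ changes sign once, from negative to positive, so $K,L>0$. Fix $\zeta$ and put $\lambda=L(\zeta)/K(\zeta)$ and

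$$
v=f-\gamma f'-\lambda(t-\mu)f'.
$$

Then $v^*=L-\lambda K$ vanishes at $-\infty$, $\zeta$ and $\infty$, so $v$ has zeros $t_1<\zeta<t_2$. Since $v/f'$ is strictly convex, $v$ is negative between these zeros and positive outside them. Thus $v^*$ increases strictly from zero on $(\zeta,t_2)$ and then decreases strictly to zero. Hence $L(t)/K(t)>\lambda$ for all $t>\zeta$.

(c) For the normal ogive, $f'\phi$ is proportional to a normal density with mean $\mu$. If its variance is $s^2$, then $K=s^2f'\phi$. So $K/(f\phi)=s^2f'/f$, which decreases by (a). The logistic case is proved in the Appendix. ∎

### 3.2 The pairwise equations

Call three items an *admissible triple* if their slopes lie in $(0,\infty]$ and at most one slope is infinite. Part (b) of the next lemma is essentially the three-item result of San Martín et al. (2013) for the two-parameter model, extended to step items.

**Lemma 2.** *Hold the first-order margins fixed.*

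*(a) If $a_j>0$, then $\pi_{ij}$ is strictly increasing in $a_i\in[0,\infty]$ and nondecreasing in $u_i$. If item $i$ is ordinary, both partial derivatives are positive. If item $i$ is a step and item $j$ is ordinary, $\pi_{ij}$ is strictly increasing in $u_i$.*

*(b) For given $u_1,u_2,u_3$, the margins $\pi_{12},\pi_{13},\pi_{23}$ determine slopes $a_1,a_2,a_3\in(0,\infty]$ uniquely. For three ordinary items, the Jacobian of these margins with respect to the slopes is nonsingular.*

*Proof.* (a) The function $g_j$ is nondecreasing and not constant. The first two statements follow from (3), Lemma 1(b) and continuity. For the third, increasing the asymptote of a step moves $\tau$ to the right. The resulting change $v$ in $g_i$ has mean zero, and it is nonpositive to the left of the new threshold and positive to its right. So $v^*$ is nonnegative and not identically zero, and (2) applies.

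(b) Suppose that a second solution has a larger $a_1$. By (a) it has smaller $a_2$ and $a_3$, and hence a smaller $\pi_{23}$, which is a contradiction. The other slopes are treated in the same way.

With rows ordered as $\pi_{23},\pi_{13},\pi_{12}$, the Jacobian is a $3\times3$ matrix with zero diagonal and positive off-diagonal entries. The determinant of such a matrix is a sum of two positive terms. ∎

In particular, $\pi_{ij}>\pi_i\pi_j$ whenever both slopes are positive.

## 4. Identifiability

### 4.1 The third-order residual

Fix three ordinary items, and let $\{i,j,k\}=\{1,2,3\}$. We look for the combination of $\pi_{123},\pi_{12},\pi_{13},\pi_{23}$ that is insensitive to the slopes, that is, for the orthogonal complement of their Jacobian. For constants $m_1,m_2,m_3$ put

$$
\psi_i=(f_j-m_j)(f_k-m_k).
$$

The required constants will be those that satisfy

$$
\int K_i\,\mathrm d\psi_i=0,\qquad i=1,2,3. \tag{4}
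$$

**Lemma 3.** *The equations (4) have a unique solution, and $0<m_i<1$ for each $i$.*

*Proof.* Put $A_{ij}=\int K_i\,\mathrm df_j>0$ and $R_i=\int K_i\,\mathrm d(f_jf_k)$. Then (4) reads

$$
A_{ik}m_j+A_{ij}m_k=R_i,\qquad i=1,2,3. \tag{5}
$$

The coefficient matrix has zero diagonal and positive off-diagonal entries, so the solution exists and is unique.

We claim that, for every ordering of the three items,

$$
\frac{R_3}{A_{31}}>\frac1{A_{13}}\int K_1f_2\,\mathrm df_3 . \tag{6}
$$

Write $f_2(t)=\int_{-\infty}^t\mathrm df_2$ and change the order of integration. The left side of (6) minus the right side is then $\int G\,\mathrm df_2$, where

$$
G(t)=\frac{K_3(t)f_1(t)+\int_t^\infty K_3\,\mathrm df_1}{A_{31}}-\frac{\int_t^\infty K_1\,\mathrm df_3}{A_{13}} .
$$

We have $G(-\infty)=G(\infty)=0$. Since $K_3'=-(t-\mu_3)f_3'\phi$,

$$
G'=f_1f_3'\phi\left\{\frac1{A_{13}}\,\frac{K_1}{f_1\phi}-\frac{t-\mu_3}{A_{31}}\right\}.
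$$

By Lemma 1(c), the expression in braces is strictly decreasing. So $G$ first increases and then decreases, and $G>0$. This proves (6).

Now suppose that $m_1\le0$. Equation (4) for $i=1$ is

$$
\int K_1(f_2-m_2)\,\mathrm df_3+\int K_1(f_3-m_3)\,\mathrm df_2=0 .
$$

After exchanging items 2 and 3 if necessary, the first integral is nonnegative. With (6), this gives $m_2<R_3/A_{31}$. However, (5) for $i=3$ gives $A_{31}m_2=R_3-A_{32}m_1\ge R_3$. This contradiction shows that $m_1>0$, and likewise $m_2,m_3>0$.

Finally, replace each $f_i(t)$ by $1-f_i(-t)=F(a_it-\beta_i)$. This replaces $K_i(t)$ by $K_i(-t)$, and the solution of (4) becomes $(1-m_1,1-m_2,1-m_3)$. These numbers are therefore positive too. ∎

**Proposition 1.** *For three ordinary items with fixed first-order margins, the differentials with respect to the slopes and asymptotes satisfy*

$$
\mathrm d\pi_{123}-w_1\,\mathrm d\pi_{23}-w_2\,\mathrm d\pi_{13}-w_3\,\mathrm d\pi_{12}
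=C_1\,\mathrm du_1+C_2\,\mathrm du_2+C_3\,\mathrm du_3, \tag{7}
$$

*where $w_i=u_im_i>0$ and $C_i>0$.*

*Proof.* Freeze the $w_i$ at their values at the point considered, and put

$$
Q=\mathrm E\{(g_1-w_1)(g_2-w_2)(g_3-w_3)\}.
$$

Since the $\pi_i$ are fixed, the left side of (7) is $\mathrm dQ$. By (3) and (4),

$$
\frac{\partial Q}{\partial a_i}=\frac{u_1u_2u_3}{a_i}\int K_i\,\mathrm d\psi_i=0,\qquad
C_i:=\frac{\partial Q}{\partial u_i}=u_ju_k\int L_i\,\mathrm d\psi_i .
$$

It remains to find the sign of $C_i$. We have $\psi_i'=f_j'f_k'(W_j+W_k)$, where

$$
W_j=\frac{f_j-m_j}{f_j'}=(1-m_j)\frac{f_j}{f_j'}-m_j\frac{1-f_j}{f_j'} .
$$

By Lemmas 1(a) and 3, $W_j+W_k$ is strictly increasing, and by (4) it takes both signs. Hence $\psi_i'$ is negative to the left of some point $\zeta$ and positive to its right. Using (4) again,

$$
\int L_i\,\mathrm d\psi_i=\int\left\{\frac{L_i(t)}{K_i(t)}-\frac{L_i(\zeta)}{K_i(\zeta)}\right\}K_i(t)\,\psi_i'(t)\,\mathrm dt .
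$$

By Lemma 1(b), the integrand is positive for $t\ne\zeta$. ∎

### 4.2 Comparison of two pairwise fits

Proposition 1 is local, and it cannot simply be integrated between two pairwise fits. A slope may become infinite on the way, after which the pairwise equations may have no solution. Step items allow us to deal with this.

**Proposition 2.** *Let $A$ and $B$ be admissible triples with the same first- and second-order margins. If $u_i^A\le u_i^B$ for $i=1,2,3$, with at least one strict inequality, then $\pi_{123}^A<\pi_{123}^B$.*

*Proof.* Keep the first-order margins fixed. Call $(\mathbf u,\mathbf a)$ a *fit* if $\mathbf u^A\le\mathbf u\le\mathbf u^B$ coordinatewise, $\mathbf a\in[0,\infty]^3$, and the second-order margins equal those of $A$. By continuity, the set of fits is compact.

Every fit is admissible. No slope is zero, because $\pi_{ij}>\pi_i\pi_j$. If $a_i=a_j=\infty$, then Lemma 2(a) would make the $(i,j)$ margin strictly larger than that of $A$.

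By Lemma 2(b), a fit is determined by $\mathbf u$. Let $D$ be the compact set of those $\mathbf u$ that have a fit, and let $T(\mathbf u)$ be the third-order margin of that fit. The projection from fits to $D$ is a continuous bijection of a compact set, so $T$ is continuous.

We show that no $\mathbf u\in D$ other than $\mathbf u^B$ maximizes $T$. Since $T$ attains its maximum, this gives $T(\mathbf u^A)<T(\mathbf u^B)$. Let $\mathbf u\ne\mathbf u^B$ have the fit $(\mathbf u,\mathbf a)$. Up to relabelling there are three cases.

*Case 1: all slopes are finite.* By Lemma 2(b) and the implicit function theorem, the pairwise equations have a smooth solution near $\mathbf u$. By (7), $\partial T/\partial u_i=C_i>0$. We can therefore increase $T$ by raising any coordinate with $u_i<u_i^B$.

*Case 2: $a_1=\infty$ and $u_1<u_1^B$.* Give item 1 the asymptote $u_1+\varepsilon$ and the slope $\alpha$. For $j=2,3$, let $\alpha_j(\varepsilon,\alpha)$ be the slope of item $j$ that reproduces $\pi_{1j}$. At $(\varepsilon,\alpha)=(0,\infty)$ it equals $a_j\in(0,\infty)$. By strict monotonicity and continuity, $\alpha_j$ exists, is finite and is continuous on some set $[0,\varepsilon_0]\times[\alpha_0,\infty]$ with $\varepsilon_0>0$ and $\alpha_0<\infty$.

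Let $h(\varepsilon,\alpha)$ be the resulting $(2,3)$ margin minus its required value. By Lemma 2(a),

$$
\alpha_j(0,\alpha_0)>a_j,\qquad \alpha_j(\varepsilon,\infty)<a_j\quad(\varepsilon>0).
$$

So $h(\varepsilon,\alpha_0)>0>h(\varepsilon,\infty)$ for all small $\varepsilon>0$, and $h(\varepsilon,\cdot)$ has a finite zero. Thus $(u_1+\varepsilon,u_2,u_3)$ has a fit with finite slopes for all small $\varepsilon>0$. By Case 1, $T$ has a positive derivative along this segment. Since $T$ is continuous at $\varepsilon=0$, the point $\mathbf u$ is not a maximizer.

*Case 3: $a_1=\infty$ and $u_1=u_1^B$.* We move to $B$ in two stages. In both we preserve $\pi_{12}$ and $\pi_{13}$ but allow $\pi_{23}$ to change.

In the first stage, item 1 remains a step at $\tau$. Raise $u_2$ to $u_2^B$, and adjust the slope of item 2 so that $\pi_{12}=u_1\int_\tau^\infty g_2\phi$ stays constant. By Lemma 2(a), the required slope exists in $(0,a_2]$ and depends smoothly on $u_2$.

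Let $v$ be the derivative of $g_2$ along this path. Then $v^*=L_2-\lambda K_2$ for some $\lambda$, and $v^*(\tau)=0$ because $\pi_{12}$ is constant. By Lemma 1(b), $v^*>0$ on $(\tau,\infty)$. The derivative of $\pi_{123}$ is therefore

$$
u_1\int_\tau^\infty vg_3\phi=u_1\int_\tau^\infty v^*\,\mathrm dg_3>0 .
$$

Then raise $u_3$ to $u_3^B$ in the same way. At least one of the two moves is nontrivial. We arrive at a triple $Z$ with asymptotes $\mathbf u^B$, a step as its first item, and $\pi_{123}^Z>T(\mathbf u)$.

In the second stage, the asymptotes stay at $\mathbf u^B$. If $a_1^B=\infty$, then $Z=B$ by Lemma 2(a). Otherwise, let the slope $\alpha$ of item 1 range over $[a_1^B,\infty]$. For $j=2,3$, let $\alpha_j(\alpha)\in(0,a_j^B]$ be the unique slope that preserves $\pi_{1j}$. These functions are continuous and decreasing. They are finite and smooth for $a_1^B<\alpha<\infty$.

The resulting path is at $Z$ when $\alpha=\infty$ and at $B$ when $\alpha=a_1^B$. As $\alpha$ decreases, $\alpha_2$ and $\alpha_3$ increase, and so $\pi_{23}$ increases. In the interior of the path, (7) reduces to $\mathrm d\pi_{123}=w_1\,\mathrm d\pi_{23}$ with $w_1>0$. Hence $\pi_{123}^B\ge\pi_{123}^Z>T(\mathbf u)$. ∎

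For example, suppose that at least one of three items has a positive guessing parameter. Any model without guessing that reproduces their pairwise tables must then overpredict the probability of three wrong answers.

### 4.3 Tests with at least five items

**Theorem.** *Consider model (1) with the logistic or the normal link and $p\ge5$. For every $\boldsymbol\theta\in\Theta$:*

*(a) if $\tilde{\boldsymbol\theta}\in\Theta$ and $\boldsymbol\pi_{\le3}(\tilde{\boldsymbol\theta})=\boldsymbol\pi_{\le3}(\boldsymbol\theta)$, then $\tilde{\boldsymbol\theta}=\boldsymbol\theta$;*

*(b) $\boldsymbol\Delta(\boldsymbol\theta)$ has rank $3p$, and the Fisher information at $\boldsymbol\theta$ is positive definite;*

*(c) if $\boldsymbol\theta_n\in\Theta$ and $\boldsymbol\pi_{\le3}(\boldsymbol\theta_n)\to\boldsymbol\pi_{\le3}(\boldsymbol\theta)$, then $\boldsymbol\theta_n\to\boldsymbol\theta$.*

*Proof.* (a) We prove a little more, and allow one item of the competing model to be a step. All its triples are then admissible.

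Put $s_i=\tilde u_i-u_i$. If three items all have $s_i\ge0$, or all have $s_i\le0$, then Proposition 2 forces $s_i=0$ for these three. Since $p\ge5$, such a triple exists.

Any other item, together with two items of this triple, again forms a triple of one weak sign. Hence $s_i=0$ for every $i$. Lemma 2(b) now shows that the slopes agree, and the first-order margins then determine the $\beta_i$.

(b) Take a tangent vector in the null space of $\boldsymbol\Delta$, written in the coordinates $(\pi_i,u_i,a_i)$. Its components $\mathrm d\pi_i$ vanish. By (7), each triple gives a linear equation with positive coefficients among its three components $\mathrm du_i$. The sign argument of (a) shows that all $\mathrm du_i$ vanish. By Lemma 2(b), all $\mathrm da_i$ vanish as well.

The margins are linear functions of the response pattern probabilities, so the Jacobian $\mathbf J$ of those probabilities also has rank $3p$. The Fisher information is $\mathbf J^\top\mathbf D^{-1}\mathbf J$, where $\mathbf D$ is the diagonal matrix of the pattern probabilities, all of which are positive. It is therefore positive definite.

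(c) Every subsequence has a further subsequence along which the asymptotes converge to $\tilde u_i\in[\pi_i,1]$ and the slopes converge to $\tilde a_i\in[0,\infty]$. If $\tilde u_i=\pi_i$ or $\tilde a_i=0$, then the $i$th response function tends to a constant in $L^1(\phi)$. This contradicts $\pi_{ij}>\pi_i\pi_j$. So the limit consists of ordinary and step items, and it has the same margins as $\boldsymbol\theta$.

Suppose that the limit has two steps, $i$ and $j$, with $\tau_i\ge\tau_j$. Then $\tilde g_i\tilde g_j=\tilde u_j\tilde g_i$, so for any third item $k$,

$$
\pi_i\pi_{ijk}-\pi_{ij}\pi_{ik}=0 .
$$

At $\boldsymbol\theta$, however, the left side is $\pi_i^2$ times the covariance of $g_j$ and $g_k$ under the density $g_i\phi/\pi_i$. This covariance is positive, since both functions are strictly increasing.

So the limit has at most one step. By the proof of (a), its coordinates are those of $\boldsymbol\theta$. As this holds for every subsequence, $\boldsymbol\theta_n\to\boldsymbol\theta$. ∎

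### 4.4 Fewer items and lower-order margins

**Proposition 3.**

*(a) For no $p$ do the first- and second-order margins identify model (1).*

*(b) If $p=3$, no parameter value with all $c_i>0$ is identified. The submodel with a common unknown guessing parameter is identified.*

*(c) If $p=4$ and two distinct parameter values have the same $\boldsymbol\pi_{\le3}$, then in passing from one to the other two guessing parameters strictly increase and two strictly decrease. In particular, four items suffice if one guessing parameter is known.*

*Proof.* (a) Let all items have the same coordinates $(\pi,u,a)$. Their common second-order margin has a positive derivative in $a$. A small change in $u$ can therefore be offset by a change in $a$.

(b) Near the given point, the pairwise equations determine the slopes as smooth functions of $\mathbf u$. By (7), $\pi_{123}$ has a nonzero gradient in $\mathbf u$. Its level set is thus a surface of parameter values with the same response distribution. With a common guessing parameter, all differences $s_i$ are equal, and Proposition 2 and Lemma 2(b) apply.

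(c) In every other case, three of the $s_i$ share a weak sign, and the proof of part (a) of the Theorem goes through. ∎

## 5. Estimation and goodness-of-fit

By Proposition 3(a), pairwise likelihood cannot be consistent at all parameter values once guessing is free. The Theorem shows that triples repair this. We follow the weighted construction of Jamil et al. (2023).

Let $p^{(ijk)}_{\mathbf x}$ be the sample proportion of pattern $\mathbf x\in\{0,1\}^3$ on items $i,j,k$, computed with positive sampling weights. Let $\pi^{(ijk)}_{\mathbf x}(\boldsymbol\theta)$ be its model probability, and define

$$
\ell_{\mathrm T}(\boldsymbol\theta)=\sum_{i<j<k}\sum_{\mathbf x}p^{(ijk)}_{\mathbf x}\log\pi^{(ijk)}_{\mathbf x}(\boldsymbol\theta).
$$

Let $\mathbf p_{\le3}$ be the vector of weighted sample margins. We assume that, at the true value $\boldsymbol\theta_0$,

$$
\sqrt n\,\{\mathbf p_{\le3}-\boldsymbol\pi_{\le3}(\boldsymbol\theta_0)\}\xrightarrow{\mathrm d}\mathrm N_S(\mathbf 0,\boldsymbol\Sigma). \tag{8}
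$$

This holds for independent observations, and under the usual conditions for complex designs (Fuller, 2009).

The cell probabilities of each table sum to one, and the cell residuals are linear in the marginal residuals. Hence

$$
\nabla\ell_{\mathrm T}(\boldsymbol\theta)=\mathbf B(\boldsymbol\theta)\{\mathbf p_{\le3}-\boldsymbol\pi_{\le3}(\boldsymbol\theta)\} \tag{9}
$$

for a smooth $3p\times S$ matrix $\mathbf B$. The matrix $\mathbf H=\mathbf B\boldsymbol\Delta$ is the sum of the Fisher information matrices of the three-way tables. It is positive definite by part (b) of the Theorem.

**Corollary.** *Let $p\ge5$ and assume (8). With probability tending to one, $\ell_{\mathrm T}$ attains its maximum over $\Theta$, and any maximizer $\hat{\boldsymbol\theta}$ is consistent. If all true guessing parameters are positive, then*

$$
\sqrt n\,(\hat{\boldsymbol\theta}-\boldsymbol\theta_0)\xrightarrow{\mathrm d}\mathrm N_{3p}\big(\mathbf 0,\ \mathbf H^{-1}\mathbf B\boldsymbol\Sigma\mathbf B^\top\mathbf H^{-1}\big).
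$$

*Suppose in addition that $\boldsymbol\Sigma$ is nonsingular and has a consistent estimator $\hat{\boldsymbol\Sigma}$. Put $\hat{\mathbf e}=\mathbf p_{\le3}-\boldsymbol\pi_{\le3}(\hat{\boldsymbol\theta})$, and let the columns of $\hat{\mathbf N}$ be a basis of the orthogonal complement of the column space of $\boldsymbol\Delta(\hat{\boldsymbol\theta})$. Then*

$$
n\,\hat{\mathbf e}^\top\hat{\mathbf N}(\hat{\mathbf N}^\top\hat{\boldsymbol\Sigma}\hat{\mathbf N})^{-1}\hat{\mathbf N}^\top\hat{\mathbf e}\xrightarrow{\mathrm d}\chi^2_{S-3p}.
$$

*Proof.* Consider the set where $\ell_{\mathrm T}(\boldsymbol\theta)\ge\ell_{\mathrm T}(\boldsymbol\theta_0)$. On it, the sum of the Kullback–Leibler divergences from the sample tables to the model tables is at most its value at $\boldsymbol\theta_0$, which is $o_p(1)$. By Pinsker's inequality, $\boldsymbol\pi_{\le3}(\boldsymbol\theta)-\boldsymbol\pi_{\le3}(\boldsymbol\theta_0)$ is $o_p(1)$ uniformly on this set.

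By part (c) of the Theorem, the set therefore lies in any given compact neighbourhood of $\boldsymbol\theta_0$ in $\Theta$ with probability tending to one. This gives existence and consistency.

If $\boldsymbol\theta_0$ is an interior point, set (9) to zero at $\hat{\boldsymbol\theta}$ and expand $\boldsymbol\pi_{\le3}$. With $\mathbf z=\sqrt n\,\{\mathbf p_{\le3}-\boldsymbol\pi_{\le3}(\boldsymbol\theta_0)\}$, we obtain

$$
\sqrt n\,(\hat{\boldsymbol\theta}-\boldsymbol\theta_0)=\mathbf H^{-1}\mathbf B\mathbf z+o_p(1),\qquad
\sqrt n\,\hat{\mathbf e}=(\mathbf I-\boldsymbol\Delta\mathbf H^{-1}\mathbf B)\mathbf z+o_p(1).
$$

The test statistic does not depend on the choice of basis. Since $\boldsymbol\Delta$ has constant rank $3p$, we may take $\hat{\mathbf N}$ to converge to an $S\times(S-3p)$ matrix $\mathbf N$ of full rank with $\mathbf N^\top\boldsymbol\Delta=\mathbf 0$. Then $\sqrt n\,\hat{\mathbf N}^\top\hat{\mathbf e}=\mathbf N^\top\mathbf z+o_p(1)$, and both limits follow from (8). ∎

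The same proof applies to the marginal maximum likelihood estimator, with the full table in place of the three-way tables and (8) assumed for all pattern proportions. For independent observations, its asymptotic covariance matrix is the inverse Fisher information.

## 6. Discussion

The three-parameter logistic and normal ogive models with normal ability are identified at every parameter value from five items. This includes tests with equal discriminations, parallel items or zero guessing parameters. The transformation of Maris and Bechger (2009) does not conflict with this, because it changes the ability distribution.

The argument uses only triples of items, and two extensions are immediate. It covers booklet designs in which every item appears in some randomly assigned booklet of at least five items. It also covers confirmatory models with jointly normal, standardized factors, where each item loads on one factor and each factor has at least five items. There the Theorem identifies the item parameters. The margin of two items on different factors then identifies the correlation of those factors, because its derivative in that correlation is the expectation of $g_i'g_j'$, which is positive.

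Some questions remain. The smallest number of items that identifies the unrestricted model everywhere is four or five, and we have not determined which. Proposition 3(c) describes the only way in which four could fail. Normality of the ability enters through Lemma 1(c), and we make no claim for other distributions or for the four-parameter model. Finally, a positive definite information matrix can be badly conditioned, so the Theorem does not imply that guessing parameters are estimated precisely in moderate samples. Lower bounds on the coefficients $C_i$ in (7) would be a first step towards quantifying this.

## References

Allman, E. S., Matias, C., & Rhodes, J. A. (2009). Identifiability of parameters in latent structure models with many observed variables. *Annals of Statistics, 37*, 3099–3132.

Birnbaum, A. (1968). Some latent trait models and their use in inferring an examinee's ability. In F. M. Lord & M. R. Novick, *Statistical theories of mental test scores*. Addison-Wesley.

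Bock, R. D., & Aitkin, M. (1981). Marginal maximum likelihood estimation of item parameters: Application of an EM algorithm. *Psychometrika, 46*, 443–459.

Douglas, J. A. (2001). Asymptotic identifiability of nonparametric item response models. *Psychometrika, 66*, 531–540.

Fang, G., Guo, J., Xu, X., Ying, Z., & Zhang, S. (2021). Identifiability of bifactor models. *Statistica Sinica, 31*, 2309–2330.

Fuller, W. A. (2009). *Sampling statistics*. Wiley.

Jamil, H., Moustaki, I., & Skinner, C. (2023). *Pairwise likelihood estimation and limited-information goodness-of-fit test statistics for binary factor analysis models under complex survey sampling*. arXiv:2311.02543.

Karlin, S., & Novikoff, A. (1963). Generalized convex inequalities. *Pacific Journal of Mathematics, 13*, 1251–1279.

Katsikatsou, M., Moustaki, I., Yang-Wallentin, F., & Jöreskog, K. G. (2012). Pairwise likelihood estimation for factor analysis models with ordinal data. *Computational Statistics & Data Analysis, 56*, 4243–4258.

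Maris, G., & Bechger, T. (2009). On interpreting the model parameters for the three parameter logistic model. *Measurement, 7*, 75–88.

Maydeu-Olivares, A., & Joe, H. (2005). Limited- and full-information estimation and goodness-of-fit testing in $2^n$ contingency tables: A unified framework. *Journal of the American Statistical Association, 100*, 1009–1020.

Noventa, S., Ye, S., Kelava, A., & Spoto, A. (2024). On the identifiability of 3- and 4-parameter item response theory models from the perspective of knowledge space theory. *Psychometrika, 89*, 486–516.

San Martín, E. (2016). Identification of item response theory models. In W. J. van der Linden (Ed.), *Handbook of item response theory* (Vol. 2). CRC Press.

San Martín, E., González, J., & Tuerlinckx, F. (2015). On the unidentifiability of the fixed-effects 3PL model. *Psychometrika, 80*, 450–467, with erratum.

San Martín, E., Rolin, J.-M., & Castro, L. M. (2013). Identification of the 1PL model with guessing parameter: Parametric and semi-parametric results. *Psychometrika, 78*, 341–379.

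Suzuki, J. (2026). *Singularities of multidimensional item response models and the rank of the Fisher information matrix*. arXiv:2610.26144.

Wu, H. (2016). A note on the identifiability of fixed-effect 3PL models. *Psychometrika, 81*, 1093–1097.

## Appendix: Proof of Lemma 1(c) for the logistic link

Let $f(t)=\sigma(at+\beta)$. Put $\rho=f\phi$ and $r=f'/f=a(1-f)$. Then

$$
r'=-afr,\qquad \rho'=(r-t)\rho,\qquad K'=-(t-\mu)r\rho .
$$

Since $r$ is positive and decreasing, the equation $r(t)=t$ has a unique solution $t_0$, and $t_0>0$. The function $\rho$ increases to the left of $t_0$ and decreases to its right. We must show that $K/\rho$ is nonincreasing. The argument is a monotone form of l'Hôpital's rule, and it begins with an estimate for $\mu$.

**The position of $\mu$.** Let $\mathrm E_*$ denote expectation under the density proportional to $f'\phi$, and put $\bar f=\mathrm E_*(f)$. Integration by parts gives $\mathrm E(tf')=\mathrm E(f'')$, and $f''=a(1-2f)f'$. Hence

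$$
\mu=a(1-2\bar f). \tag{A1}
$$

We claim that

$$
\mu>0\quad\Longrightarrow\quad f(\mu)\le\bar f<\tfrac12 . \tag{A2}
$$

Under $\mathrm E_*$, the density of $X=at+\beta$ is an even function multiplied by $e^{\beta x/a^2}$. The conditional mean of the sign of $X$, given $|X|$, is therefore $\tanh(\beta|X|/a^2)$.

Let $\kappa(x)=2\sigma(x)-1=\tanh(x/2)$. This function is odd, and concave on $[0,\infty)$. By (A1), $\mu/a=-\mathrm E_*\kappa(X)$, so $\mu>0$ implies $\beta<0$. Put $\omega=\tanh(|\beta X|/a^2)\in[0,1)$. Concavity, $\kappa(0)=0$ and Jensen's inequality give

$$
1-2\bar f=\mathrm E_*\{\omega\kappa(|X|)\}\le\mathrm E_*\kappa(\omega|X|)\le\kappa\big(\mathrm E_*(\omega|X|)\big)=\kappa(-\mathrm E_*X)=1-2f(\mu).
$$

Together with (A1), this proves (A2).

It follows that $\mu<t_0$. This is clear if $\mu\le0$. If $\mu>0$, then $r(\mu)\ge a(1-\bar f)>\mu$.

**The ratio of derivatives.** On the intervals $(-\infty,\mu)$ and $(t_0,\infty)$, the function

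$$
q=\frac{K'}{\rho'}=\frac{(t-\mu)r}{t-r}
$$

is positive. Logarithmic differentiation gives

$$
\frac{q'}{q}=-\frac{M(t)}{(t-\mu)(t-r)},\qquad M(t)=af\,t(t-\mu)+r-\mu .
$$

The denominator is positive on both intervals. We show that $M$ is positive there too.

If $\mu\le0$, then $t(t-\mu)\ge0$ on both intervals and $r-\mu>0$, so $M>0$.

If $\mu>0$, put $\nu=\mu/a=1-2\bar f\in(0,1)$ and $z=a(t-\mu)$. By (A2), $f(\mu)/\{1-f(\mu)\}\le2\bar f$. Hence

$$
\frac1{f(t)}=1+\frac{1-f(\mu)}{f(\mu)}\,e^{-z}\ge1+\frac{e^{-z}}{2\bar f}.
$$

Also $t(t-\mu)\ge\mu(t-\mu)=\nu z$, and $r-\mu=a(2\bar f-f)$ by (A1). Therefore

$$
\frac{M}{af}=t(t-\mu)+\frac{2\bar f}{f}-1\ \ge\ \nu(z-1)+e^{-z}\ >\ \nu\,(z-1+e^{-z})\ \ge\ 0 .
$$

So $q$ is decreasing on each of the two intervals.

**Conclusion.** Both $K$ and $\rho$ vanish at $\pm\infty$, and on the two intervals

$$
\left(\frac K\rho\right)'=\frac{\rho'}{\rho}\left(q-\frac K\rho\right).
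$$

For $t<\mu$ we have $\rho'>0$ and

$$
K(t)=\int_{-\infty}^tq\rho'\ge q(t)\rho(t).
$$

For $t>t_0$ we have $\rho'<0$ and

$$
K(t)=\int_t^\infty q\,(-\rho')\le q(t)\rho(t).
$$

In both cases $(K/\rho)'\le0$. On the remaining interval $[\mu,t_0]$, $K$ is positive and nonincreasing while $\rho$ is nondecreasing. Hence $K/\rho$ is nonincreasing on the whole line. ∎
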